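\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\DD{{\mathbb D}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbf P}}
\def\EE{{\mathbf E}}
\def\dd{{\mathrm d}}
\def\DDD{{\mathrm D}}
\def\eps{\varepsilon}
\def\la{\lambda}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newenvironment{Proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\smallskip}

\begin{document}

\title{Invariance of Arbitrary Closed Sets and Global Existence for Stochastic Delay Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
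We characterize the closed subsets of $\RR^d$ which are forward invariant for a Kunita-type stochastic delay equation: the noise must be tangent to the set, and the Stratonovich drift must be the initial velocity of a curve in the set. The set is arbitrary and the coefficients may be random. The usual normal cone condition is equivalent to this for locally connected sets, but not in general. We also show that, almost surely, a drift of linear growth causes explosion for no initial datum, which answers a question of Chueshov and Scheutzow. Finally, we give necessary and sufficient conditions for invariance when the noise contains a delay, and for comparison with respect to a closed convex cone.
\end{abstract}

\section{Introduction}

This paper determines when a closed set $\DD\subseteq\RR^d$ is forward invariant for the stochastic functional differential equation (sfde)
\begin{equation}\label{sfde}
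\dd x(t)=G(t,x_t)\,\dd t+M(\dd t,x(t)),\quad t\ge s,\qquad x_s=\eta,
\end{equation}
where $M$ is a martingale field in the sense of Kunita. Chueshov and Scheutzow \cite[Theorem 3.4]{CS} proved invariance under three assumptions on a decomposition $G=H+b$. The flow generated by $b$ and $M$ has to map $\DD$ onto itself, $H$ has to grow sublinearly, and $H$ has to be a limit of drifts pointing strictly into $\DD$, with convergence of the solutions. The last assumption forces $\DD$ to be the closure of its interior. They obtain a converse for convex $\DD$, given the assumption on the flow.

Our main result, Theorem~\ref{th-inv}, removes all three assumptions and gives a necessary and sufficient condition for every closed set. Its proof rests on a Wong--Zakai approximation which holds simultaneously for all bounded, possibly anticipating, drifts. The growth restriction in \cite{CS} comes from the global existence theory of \cite{MS}, and the case of a globally Lipschitz $H$ is left open after Proposition 2.4 of \cite{CS}. Theorem~\ref{th-ge} settles this case and reaches the optimal Osgood growth condition.

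For diffusions without delay and with deterministic coefficients, invariant closed sets are characterized by first or second order normal cones; see \cite{BJ,DF,BQRT,ABI} and, for recent results in Hilbert spaces, \cite{AT}. Path-dependent equations with Brownian noise are considered in \cite{Zhang} for bounded open domains and in \cite{LL} in the neutral case. Example~\ref{ex-counter} shows that, in the presence of a delay, testing the coefficients along $\DD$-valued histories against normals to $\DD$ is not enough for general $\DD$. We test with curves in $\DD$ instead. For deterministic equations, where the convex case is treated in \cite{Seifert}, the idea of using admissible continuations of the history goes back to \cite{Light,Haddad}. Pathwise non-explosion criteria for equations without delay are given in \cite{RS,LY} by rough path methods; they do not allow noise of linear growth.

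The material is arranged as follows.

Section~\ref{s2} contains the hypotheses, the random equation associated with \eqref{sfde}, and some moment estimates.

In Section~\ref{s3} we prove global existence (Theorem~\ref{th-ge}).

In Section~\ref{s4} we prove the invariance criterion (Theorem~\ref{th-inv}) and discuss examples.

In Section~\ref{s5} we allow a delay in the noise. For deterministic continuous coefficients, Theorem~\ref{th-noise} again gives a necessary and sufficient condition for every closed set.

In Section~\ref{s6} we deduce a comparison principle and its converse (Theorem~\ref{th-cp}).

\section{Preliminaries}\label{s2}

Fix $r>0$. We write $C=C([-r,0],\RR^d)$, with supremum norm $\|\cdot\|$, and $x_t(u)=x(t+u)$. The set $\DD\subseteq\RR^d$ is closed, nonempty and deterministic, and $C_\DD$ consists of the $\DD$-valued elements of $C$. The closed ball of radius $N$ about $0\in\RR^d$ is $B_N$. All curves and paths are continuous. The letter $K$ denotes constants which may change from line to line and, in pathwise arguments, depend on $\omega$. We work on a filtered probability space satisfying the usual conditions. Except in Section~\ref{s5}, we assume the two standing hypotheses of \cite{CS}.

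\medskip\noindent{\bf Hypothesis (M).}
The $\RR^d$-valued field $M(t,x)$ is continuous in $(t,x)$, each $M(\cdot,x)$ is a local martingale starting at $0$, and
\[
\langle M^i(\cdot,x),M^j(\cdot,y)\rangle_t=\int_0^ta^{ij}(u,x,y)\,\dd u,
\]
where $a$ is predictable and of Kunita's class $B_b^{1,\delta}$ for some $\delta\in(0,1)$. That is, $\DDD_xa$, $\DDD_ya$ and $\bar a=\DDD_x\DDD_ya$ are continuous in $(x,y)$, and
\begin{multline*}
R(t):=\sup_{x,y}\frac{|a(t,x,y)|}{(1+|x|)(1+|y|)}+\sup_{x,y}|\bar a(t,x,y)|\\
+\sup_{x\ne x',\,y\ne y'}\frac{|\bar a(t,x,y)-\bar a(t,x',y)-\bar a(t,x,y')+\bar a(t,x',y')|}{|x-x'|^\delta|y-y'|^\delta}
\end{multline*}
is finite and locally integrable for every $\omega$.

\medskip\noindent{\bf Hypothesis (G).}
The field $G(t,\eta)\in\RR^d$ is adapted. For every $\omega$ it is continuous on $[0,\infty)\times C$ and Lipschitz in $\eta$ on each bounded subset of this space.

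\medskip
Under these hypotheses \eqref{sfde} has a unique adapted solution $x^{s,\eta}$ up to an explosion time. After a change on a $\dd t\otimes\PP$-null set, $a(t,\cdot,\cdot)$ is a nonnegative definite kernel. Hence for each $(t,\omega)$ we can write $a^{ij}(t,x,y)=(\sigma^i(x),\sigma^j(y))$, where the Hilbert space valued $C^1$ function $\sigma$ satisfies
\begin{equation}\label{sigma}
\frac{|\sigma(x)|}{1+|x|}+|\DDD\sigma(x)|+\frac{|\DDD\sigma(x)-\DDD\sigma(y)|}{|x-y|^\delta}\le K\sqrt{R(t)}.
\end{equation}
The {\em Stratonovich correction} and the {\em Stratonovich drift} are
\[
c^i(t,x)=\frac12\sum_{j=1}^d\frac{\partial a^{ij}}{\partial x_j}(t,x,y)\Big|_{y=x},\qquad
G^\circ(t,\eta)=G(t,\eta)-c(t,\eta(0)).
\]
By \eqref{sigma}, $\|c(t,\cdot)\|_{C^\delta(B_N)}\le K_NR(t)$.

We use the following facts from \cite[Section 3.1 and Theorem 4.6.5]{Kunita}. The field $M$ is $C^1$ in $x$, its derivatives are local martingales, and their joint quadratic variations with each other and with $M$ are obtained by differentiating $a$. The equation $\dd\psi=M(\dd t,\psi)$ generates a flow $\Psi_{s,t}$ of $C^1$-diffeomorphisms. The maps $\Psi_t=\Psi_{0,t}$ and $\xi_t=\Psi_t^{-1}$ and their spatial derivatives are continuous in $(t,x)$. The statements on the flow remain true if one adds an {\em admissible} drift $b(t,x)$, by which we mean a continuous adapted field such that $\DDD b$ is bounded and H\"older continuous in $x$, locally uniformly in $t$.

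For fixed $\omega$, we say that a path $x$ {\em has drift} $h\in L^1_{\rm loc}$ on an interval if, for all $s<t$ in this interval,
\begin{equation}\label{path}
\xi_t(x(t))-\xi_s(x(s))=\int_s^t\DDD\xi_u(x(u))h(u)\,\dd u.
\end{equation}
A {\em pathwise solution} of \eqref{sfde} is a path with $x_s=\eta$ which has drift $G(t,x_t)$ after time $s$. We call this the {\em random equation}. By \cite[Proposition 2.2]{CS}, an adapted continuous process solves \eqref{sfde} up to a stopping time if and only if it is almost surely a pathwise solution up to that time.

\begin{Lemma}\label{le-unique}
Fix $s\ge0$.
\begin{itemize}
\item[(i)] Let $b$ be admissible on $[s,\infty)$ and let $\Phi_t$ be the flow of $\dd\psi=b(t,\psi)\dd t+M(\dd t,\psi)$ from $s$ to $t$. Almost surely, a path $x$ on a subinterval of $[s,\infty)$ has drift $h$ if and only if $z(t)=\Phi_t^{-1}(x(t))$ is locally absolutely continuous and
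\[
\dot z(t)=\{\DDD\Phi_t(z(t))\}^{-1}\big(h(t)-b(t,x(t))\big).
\]
\item[(ii)] Fix also $\eta\in C$. Almost surely, every pathwise solution starting from $(s,\eta)$ agrees with $x^{s,\eta}$ as long as both exist.
\end{itemize}
\end{Lemma}

\begin{Proof}
(i) Almost surely, $t\mapsto\Phi_t(z)$ has drift $b(t,\Phi_t(z))$ for all rational $z$, and then for all $z$ by continuity. So $\Theta_t=\xi_t\circ\Phi_t$ is $C^1$ in $(t,z)$, with
\[
\partial_t\Theta_t(z)=\DDD\xi_t(\Phi_t(z))\,b(t,\Phi_t(z)),\qquad \DDD\Theta_t(z)=\DDD\xi_t(\Phi_t(z))\,\DDD\Phi_t(z).
\]
Its inverse is jointly $C^1$ as well. Now apply the chain rule to $\xi_t(x(t))=\Theta_t(z(t))$.

(ii) Let $x=x^{s,\eta}$ and let $\tau$ be its exit time from $B_N$, $N>\|\eta\|$. Apply (i) with the spatially constant field $b(t)=G(t\wedge\tau,x_{t\wedge\tau})$. Then $x(t)=\Phi_t(\eta(0))$ up to $\tau$. If $y(t)=\Phi_t(z(t))$ is another pathwise solution on a compact interval $[s,t_1]\subseteq[s,\tau]$, then
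\[
|y(t)-x(t)|\le K|z(t)-\eta(0)|\le K\int_s^t\|y_u-x_u\|\,\dd u .
\]
Gronwall's lemma gives $y=x$ there. Let $N\to\infty$.
\end{Proof}

By (i), the random equations which \cite{CS} associates with the decompositions $G=H+b$ almost surely have the same solutions as ours. The use of a flow to prove uniqueness among non-adapted solutions is familiar from \cite{Shap}.

\begin{Definition}
{\rm The set $\DD$ is {\em forward invariant} for \eqref{sfde} if, for all $s\ge0$ and $\eta\in C_\DD$, the solution $x^{s,\eta}$ almost surely stays in $\DD$ up to explosion. It is {\em viable} for a deterministic equation, or for the random equation at a fixed $\omega$, if from every $(s,\eta)\in[0,\infty)\times C_\DD$ there starts a $\DD$-valued solution on some interval $[s,s+\theta]$, $\theta>0$.}
\end{Definition}

\begin{Remark}\label{re-local}
{\rm Fix $\omega$ and $N$. By uniform continuity of $\Psi$ on compact sets there is a nondecreasing $\kappa$ with $\kappa(0+)=0$ and
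\begin{equation}\label{modulus}
|x-y|\le\kappa\big(|t-u|+|\xi_t(x)-\xi_u(y)|\big),\qquad t,u\le N,\quad x,y\in B_N.
\end{equation}
Thus $B_N$-valued pathwise solutions have a common modulus of continuity between their starting time and time $N$. In particular there is $\theta>0$ such that no solution with $s,\|\eta\|\le N-1$ leaves $B_N$ before $s+\theta$. If $\DD$ is viable and $\eta\in C_\DD$, a maximal $\DD$-valued solution therefore exists on all of $[s,s+\theta]$.}
\end{Remark}

We shall use dyadic grids in the intrinsic time of the noise. Put
\[
A(t)=t+\int_0^tR(u)\,\dd u,\qquad t_k=A^{-1}(k2^{-n}),\qquad I_k=[t_k,t_{k+1}].
\]
The $t_k$ are bounded stopping times, and we call the $I_k$ {\em grid intervals of level $n$}. Let $\beta=\delta/2$ and
\[
\phi_k(x)=\Psi_{t_k,t_{k+1}}(x)-x,\quad X_k(x)=M(t_{k+1},x)-M(t_k,x),\quad Y_k=\phi_k-X_k .
\]
The dependence on $n$ is suppressed.

\begin{Lemma}\label{le-mom}
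For $p\ge2$ and $N\in\NN$ there is a deterministic $K$ such that, for all $n,k\ge0$ and $\ell\ge1$,
\begin{gather}
\EE\|X_k\|^p_{C^{1+\beta}(B_N)}\le K2^{-np/2},\qquad \EE\|Y_k\|^p_{C^\beta(B_N)}\le K2^{-np},\label{mom1}\\
\EE\|\ell^{-1}\phi_k(\ell\,\cdot)\|^p_{C^{3/4}(B_2)}\le K2^{-np/2}.\label{mom2}
\end{gather}
\end{Lemma}

\begin{Proof}
After the time change $A^{-1}$ we may assume that $R\le1$ and $t_k=k2^{-n}$. For $u\in I_k$ put $\psi_u(x)=\Psi_{t_k,u}(x)-x$. By \eqref{sigma}, the Burkholder--Davis--Gundy inequality and Gronwall's lemma,
\begin{equation}\label{mom3}
\|\psi_u(x)\|_{L^p}\le K2^{-n/2}(1+|x|),\quad \|\psi_u(x)-\psi_u(y)\|_{L^p}\le K2^{-n/2}|x-y|
\end{equation}
for all $x,y\in\RR^d$. The same bounds then hold for $\ell^{-1}\phi_k(\ell\,\cdot)$.

Now let $x,y\in B_N$. In the same way, the $L^p$-norms of $X_k(x)$, $\DDD X_k(x)$ and $|x-y|^{-\delta}(\DDD X_k(x)-\DDD X_k(y))$ are at most $K2^{-n/2}$. Further,
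\[
Y_k(x)=\int_{I_k}\big[M(\dd u,x+\psi_u(x))-M(\dd u,x)\big],
\]
and \eqref{sigma} gives
\[
|\sigma(x+v)-\sigma(x)-\sigma(y+w)+\sigma(y)|\le K|v-w|+K|x-y|^\delta|w|.
\]
Together with \eqref{mom3} this yields $\|Y_k(x)\|_{L^p}\le K2^{-n}$ and $\|Y_k(x)-Y_k(y)\|_{L^p}\le K2^{-n}|x-y|^\delta$. All assertions now follow from Kolmogorov's continuity theorem, applied with $p$ large.
\end{Proof}

\section{Global existence}\label{s3}

The derivatives of $\Psi_t$ and $\xi_t$ need not be bounded in space, so Gronwall's lemma cannot be applied to \eqref{path} when the drift grows linearly. We use instead the H\"older estimate \eqref{mom2}, which is uniform over all spatial scales, in a dyadic argument of the type introduced for rough equations in \cite{Davie,Gub}.

\begin{Theorem}\label{th-ge}
Assume {\bf (M)}. Let $\rho:[0,\infty)\to[1,\infty)$ be deterministic and nondecreasing, with $\int_0^\infty\dd u/\rho(u)=\infty$. Almost surely the following holds for all $0\le s<T<\infty$ and $L\ge1$. If a path $x:[s-r,T)\to\RR^d$ has on $[s,T)$ a drift $h$ with
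\[
|h(t)|\le L\rho\Big(\sup_{u\le t}|x(u)|\Big),
\]
then $x$ is bounded.
\end{Theorem}

\begin{Proof}
Fix $N\in\NN$ and put
\[
\Lambda_j=1\vee\sup_{n\ge0}\ \max_{k<N2^n}2^{n/3}\|2^{-j}\phi_k(2^j\,\cdot)\|_{C^{3/4}(B_2)},\qquad w_j=1\wedge\frac{2^j}{\rho(2^j)}.
\]
By \eqref{mom2}, $\EE\Lambda_j^{12}\le1+KN\sum_n2^{n+4n-6n}$, a bound independent of $j$. The assumption on $\rho$ gives $\sum w_j=\infty$. By Fatou's lemma, the means $\sum_{j\le J}w_j\Lambda_j/\sum_{j\le J}w_j$ almost surely have a finite lower limit. Jensen's inequality then shows that
\begin{equation}\label{diverge}
\sum_jw_j\Lambda_j^{-12}=\infty .
\end{equation}
Fix $\omega$ for which this holds for every $N$.

Suppose that $x$ is unbounded, and take $N\ge A(T)$. For large $j$ let $T_j\in(s,T)$ be the first time at which $|x|=2^j$. On $[T_{j-1},T_j]$ the path $\bar x=2^{-j}x$ lies in $B_1$, and $2^{-j}|h|\le L_j:=L/w_j$. For a grid interval $I=[u,v]\subseteq[T_{j-1},T_j]$ set
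\[
\bar\phi_I(z)=2^{-j}\Psi_{u,v}(2^jz)-z,\qquad Z_I=\bar x(v)-\bar x(u)-\bar\phi_I(\bar x(u)).
\]
Let $q_n$ be the maximum of $2^n|Z_I|$ over such intervals of level $n$, or $0$ if there are none. By \eqref{path} and the continuity of $\DDD\Psi$ and $\DDD\xi$,
\[
2^jZ_I=\Psi_v\big(\xi_v(x(v))\big)-\Psi_v\big(\xi_u(x(u))\big)=\int_u^vh(t)\,\dd t+o(v-u)
\]
uniformly in $I$, for fixed $j$. Hence $\limsup_nq_n\le L_j$.

If $I$ has level $n$ and splits into the intervals $I'=[u,u']$ and $I''=[u',v]$ of level $n+1$, the flow property gives
\[
Z_I=Z_{I'}+Z_{I''}+\bar\phi_{I''}(\bar x(u'))-\bar\phi_{I''}(\bar x(u')-Z_{I'}).
\]
Assume that $2^{-n}\le\Lambda_j^{-12}$. Then $\bar x(u')-Z_{I'}=\bar x(u)+\bar\phi_{I'}(\bar x(u))$ lies in $B_2$. Since $\frac13+\frac34=1+\frac1{12}$, we obtain $q_n\le q_{n+1}+\Lambda_j2^{-n/12}q_{n+1}^{3/4}$, and so
\[
1+q_n\le(1+\Lambda_j2^{-n/12})(1+q_{n+1}).
\]
Iteration gives $q_n\le KL_j$. Here and in the rest of the proof $K$ is an absolute constant. Thus the increment of $\bar x$ over $I$ is at most $\Lambda_j2^{-n/3}+KL_j2^{-n}$.

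Let $\ell_j=A(T_j)-A(T_{j-1})$, and suppose that $\ell_j\le\Lambda_j^{-12}$. Up to its endpoints, $[T_{j-1},T_j]$ is a union of non-overlapping grid intervals, with at most two of each level $n$ and with $2^{-n}\le\ell_j$. Summing the increments, we find
\[
\tfrac12\le|\bar x(T_j)-\bar x(T_{j-1})|\le K(\Lambda_j\ell_j^{1/3}+L_j\ell_j).
\]
So, whether or not $\ell_j\le\Lambda_j^{-12}$, we have $\ell_j\ge w_j\Lambda_j^{-12}/(KL)$ for all large $j$. As $\sum\ell_j\le N$, this contradicts \eqref{diverge}.
\end{Proof}

\begin{Corollary}\label{co-ge}
Assume {\bf (M)} and {\bf (G)}, let $\rho$ be as above, and suppose that
\begin{equation}\label{growth}
|G(t,\eta,\omega)|\le L(T,\omega)\,\rho(\|\eta\|)\quad\mbox{for all }t\le T<\infty,\ \eta\in C_\DD .
\end{equation}
Then, almost surely, no $\DD$-valued pathwise solution explodes in finite time. In particular, the global existence condition {\bf (GE)} of \cite{CS} holds whenever $H$ has linear growth, locally uniformly in $t$, and so whenever $H$ is globally Lipschitz.
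\end{Corollary}

\begin{Proof}
The first claim is immediate. Condition {\bf (GE)} states that, outside one null set, no solution of the random equation for $G=H+b$ explodes. Since $b$ has linear growth, it follows from Lemma~\ref{le-unique}(i) and the first claim with $\DD=\RR^d$ and $\rho(u)=1+u$.
\end{Proof}

\begin{Remark}
{\rm The condition on $\rho$ is optimal, as the equation $\dot x=\rho(|x|)$ shows. The bound on $|G|$ cannot be replaced by a bound on the radial component of $G$, even for additive noise and without delay; see \cite{CES}.}
\end{Remark}

\section{Characterization of invariant regions}\label{s4}

For $x\in\DD$ we use the cones of proximal normals and of attainable directions,
\begin{align*}
N_\DD(x)&=\{\nu:\ \langle\nu,y-x\rangle\le K|y-x|^2\mbox{ for some $K$ and all }y\in\DD\},\\
T_\DD(x)&=\{\gamma'(0+):\ \gamma:[0,1]\to\DD\mbox{ is a curve},\ \gamma(0)=x,\ \gamma'(0+)\mbox{ exists}\}.
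\end{align*}

\noindent{\bf Condition (T).} Almost surely, for almost every $t$, we have $a(t,x,x)\nu=0$ for all $x\in\DD$ and $\nu\in N_\DD(x)$.

\begin{Remark}\label{re-tangent}
{\rm Call a $C^1$ vector field $V$ {\em tangent} if $\langle\nu,V(x)\rangle=0$ for all $x\in\DD$ and $\nu\in N_\DD(x)$. The quadratic variation of $\langle\nu,M(\cdot,x)\rangle$ is $\int\langle\nu,a(t,x,x)\nu\rangle\dd t$. Using a countable dense set of pairs $(x,\nu)$, we see that {\bf (T)} holds if and only if, almost surely, $M(t,\cdot)$ is tangent for all $t$.

By Bony's theorem \cite{Bony}, the local flow $e^{uV}$ of a tangent field preserves $\DD$ in both time directions. The curve $u\mapsto e^{uV}(\gamma(u))$ therefore shows that
\begin{equation}\label{sum}
T_\DD(x)+V(x)\subseteq T_\DD(x).
\end{equation}}
\end{Remark}

We can now state the main result.

\begin{Theorem}\label{th-inv}
Assume {\bf (M)} and {\bf (G)}. For every closed set $\DD$ the following statements are equivalent.
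\begin{itemize}
\item[(a)] $\DD$ is forward invariant for \eqref{sfde}.
\item[(b)] Almost surely, $\DD$ is viable for the random equation.
\item[(c)] {\bf (T)} holds and almost surely, for almost every $t$,
\[
G^\circ(t,\eta)\in T_\DD(\eta(0))\quad\mbox{for all }\eta\in C_\DD .
\]
\item[(d)] {\bf (T)} holds and almost surely $\DD$ is viable for $\dot y(t)=G^\circ(t,y_t)$.
\end{itemize}
If $\DD$ is locally connected, they are also equivalent to
\begin{itemize}
\item[(e)] {\bf (T)} holds and almost surely, for almost every $t$,
\[
\langle\nu,G^\circ(t,\eta)\rangle\le0\quad\mbox{for all }\eta\in C_\DD,\ \nu\in N_\DD(\eta(0)).
\]
\end{itemize}
\end{Theorem}

\begin{Remark}
{\rm The null set in (b) does not depend on $(s,\eta)$, and under \eqref{growth} the maximal $\DD$-valued solutions exist for all times. Proposition 2.3 of \cite{CS} asserts uniqueness of pathwise solutions simultaneously for all $(s,\eta)$. Given this, (b) says that the semi-flow leaves $C_\DD$ invariant. We neither use nor prove such uniqueness. It follows from Gronwall's lemma when $\DDD\xi_t$ is locally Lipschitz, locally uniformly in $t$, but {\bf (M)} only provides H\"older continuity.}
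\end{Remark}

The proof needs two lemmas. The first is deterministic and is a Carath\'eodory variant of the results in \cite{Light,Haddad}. Let $T'_\DD(x)\supseteq T_\DD(x)$ be the cone of all $v$ such that for every $\eps>0$ there are $\theta\in(0,\eps)$ and a curve $\gamma:[0,\theta]\to\DD$ with
\[
\gamma(0)=x,\qquad\max_{u\le\theta}|\gamma(u)-x-uv|\le\eps\theta .
\]
Let $f:[0,\infty)\times C\to\RR^d$ be measurable in $t$. Suppose that for each $N$ there is $m_N\in L^1_{\rm loc}$ with
\begin{equation}\label{cara}
|f(t,\eta)|\le m_N(t),\quad|f(t,\eta)-f(t,\zeta)|\le m_N(t)\|\eta-\zeta\|^\beta\quad\mbox{if }\|\eta\|,\|\zeta\|\le N.
\end{equation}
Call $t$ {\em regular} for $f$ if, for every $\eta\in C$,
\[
\lim_{\theta,\eps\downarrow0}\ \frac1\theta\int_t^{t+\theta}\sup_{\|\zeta-\eta\|\le\eps}|f(u,\zeta)-f(t,\eta)|\,\dd u=0 .
\]
By \eqref{cara}, every common Lebesgue point of the $m_N$ and of $f(\cdot,\eta)$, for $\eta$ in a countable dense set, is regular. So almost every $t$ is regular.

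\begin{Lemma}\label{le-det}
Under \eqref{cara} the following are equivalent:
\begin{itemize}
\item[(i)] $\DD$ is viable for $\dot y=f(t,y_t)$;
\item[(ii)] for almost every $t$, $f(t,\eta)\in T_\DD(\eta(0))$ for all $\eta\in C_\DD$;
\item[(iii)] for almost every $t$, $f(t,\eta)\in T'_\DD(\eta(0))$ for all $\eta\in C_\DD$.
\end{itemize}
\end{Lemma}

\begin{Proof}
A solution starting from $\eta$ at a regular time $t$ has right derivative $f(t,\eta)$ there. So (i) implies (ii), which implies (iii).

Assume (iii) and fix $s$ and $\eta\in C_\DD$. Multiplying $f$ by a nonnegative Lipschitz cutoff equal to $1$ near $\eta$, we may assume that $|f(t,\cdot)|\le m(t)$ on $C$, with $m\in L^1_{\rm loc}$. Given $\eps>0$, choose an open set $O$ with $\int_{O\cap[s,s+1]}m\le\eps$ which contains all times that are not regular or at which the inclusion in (iii) fails. Put $e=\eps+m1_O$. For a $\DD$-valued path $y$ with $y_s=\eta$ write
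\[
w(t)=y(t)-\eta(0)-\int_s^tf(u,y_u)\,\dd u .
\]
If $y$ is defined up to $t<s+1$, it can be extended in $\DD$ to some $t+\theta\in(t,s+1]$ in such a way that
\begin{equation}\label{step}
\max_{t\le u\le t+\theta}|w(u)-w(t)|\le\int_t^{t+\theta}e(u)\,\dd u .
\end{equation}
Indeed, if $t\in O$, keep $y$ constant on an interval $[t,t+\theta]\subset O$. If $t\notin O$, append a curve from the definition of $T'_\DD(y(t))$, with $v=f(t,y_t)$ and error at most $\eps\theta/2$. We may take $\theta$ arbitrarily small, and then $\max_{u\le\theta}\|y_{t+u}-y_t\|$ is small too. So \eqref{step} follows from the regularity of $t$.

Repeat this step by transfinite recursion. Inequality \eqref{step} is preserved when adjacent intervals are joined. Hence $w$ and $y$ have limits at every limit stage, and \eqref{step} persists there. The times increase strictly, so $s+1$ is reached at a countable ordinal. We obtain a $\DD$-valued path $y^\eps$ on $[s-r,s+1]$ with $|w|\le2\eps$. The integrals $\int_s^\cdot f(u,y_u^\eps)\dd u$ are equicontinuous. Thus $y^\eps$ converges uniformly along some sequence $\eps\to0$, and the limit is a $\DD$-valued solution.
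\end{Proof}

The second lemma is the Wong--Zakai approximation. Since $c$ is merely H\"older continuous, we do not look for a limit of the approximating flows. Instead we show that all approximating paths nearly satisfy \eqref{path}. Put
\[
V^n(t,x)=\frac{X_k(x)}{t_{k+1}-t_k}\quad\mbox{for }t_k\le t<t_{k+1}.
\]

\begin{Lemma}\label{le-wz}
Almost surely, for all $N\in\NN$, $L\ge0$ and $\eps>0$ there is an $n$ with the following property. If $A(t)\le N$ and $y:[s,t]\to B_N$ solves $\dot y(u)=V^n(u,y(u))+h(u)$ for some measurable $h$ with $|h|\le L(1+R)$, then
\[
\Big|\xi_t(y(t))-\xi_s(y(s))-\int_s^t\DDD\xi_u(y(u))\big(h(u)+c(u,y(u))\big)\dd u\Big|\le\eps .
\]
\end{Lemma}

\begin{Proof}
Fix $N$. For $k<N2^n$ let
\begin{align*}
\la_k&=2^{-n}+\|X_k\|^2_{C^{1+\beta}(B_N)}+\|Y_k\|_{C^\beta(B_N)},\\
E_k(x)&=\tfrac12\DDD X_k(x)X_k(x)-\int_{I_k}c(u,x)\,\dd u-Y_k(x).
\end{align*}
Then $\|E_k\|_{C^\beta(B_N)}\le K\la_k$ and, by \eqref{mom1}, $\EE\la_k^2\le K4^{-n}$, with deterministic $K$. By Fatou's lemma, for almost every $\omega$ there is a sequence of levels $n\to\infty$ along which $2^n\sum_k\la_k^2$ is bounded. Along this sequence the Cauchy--Schwarz inequality gives
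\begin{equation}\label{lambda}
\sum_{l\le k<m}\la_k\le K\big((m-l)2^{-n}\big)^{1/2},\qquad0\le l<m\le N2^n.
\end{equation}
In particular $\sum_k\la_k\le K$ and $\max_k\la_k\to0$.

By the definition of $c$, the $E_k(x)$ are martingale differences for fixed $x$. Doob's inequality gives $\EE\max_m|\sum_{k<m}E_k(x)|^2\le K2^{-n}$. So these maxima tend to $0$ almost surely, for all rational $x\in B_N$. Along our sequence the partial sums are bounded in $C^\beta(B_N)$, and therefore
\begin{equation}\label{cancel}
e_n:=\sup_{x\in B_N}\ \max_{m\le N2^n}\Big|\sum_{k<m}E_k(x)\Big|\to0 .
\end{equation}

The rest of the argument is deterministic. The level $n$ runs through the chosen sequence, $L$ is fixed, and all estimates are uniform in $s,t,h,y$. The oscillation of $y$ on $I_k\cap[s,t]$ is $O(\la_k^{1/2})$. So the incomplete grid intervals at the ends of $[s,t]$ contribute $o(1)$, and we discard them.

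Let $I_k\subseteq[s,t]$ and $y_k=y(t_k)$. For $0\le\theta\le1$ we have
\[
y\big(t_k+\theta(t_{k+1}-t_k)\big)=y_k+\theta X_k(y_k)+O(\la_k).
\]
Inserting this into the equation and expanding $X_k$ at $y_k$, we get
\[
y_{k+1}=y_k+X_k(y_k)+\tfrac12\DDD X_k(y_k)X_k(y_k)+\int_{I_k}h\,\dd u+O(\la_k^{1+\beta/2}).
\]
With $g(u)=h(u)+c(u,y(u))$, this becomes
\[
y_{k+1}-\Psi_{t_k,t_{k+1}}(y_k)=E_k(y_k)+\int_{I_k}g\,\dd u+O(\la_k^{1+\beta/2})=O(\la_k).
\]
Now $\xi_{t_k}=\xi_{t_{k+1}}\circ\Psi_{t_k,t_{k+1}}$, and $\DDD\xi$ is uniformly continuous on compact sets. Hence
\begin{equation}\label{increment}
\xi_{t_{k+1}}(y_{k+1})-\xi_{t_k}(y_k)=\int_{I_k}\DDD\xi_u(y(u))g(u)\,\dd u+\DDD\xi_{t_k}(y_k)E_k(y_k)+o(1)\la_k .
\end{equation}

It remains to show that $S=\sum_k\DDD\xi_{t_k}(y_k)E_k(y_k)$ tends to $0$. The right side of \eqref{increment} is $O(\la_k)$. By \eqref{lambda} and \eqref{modulus},
\[
|y_m-y_l|\le\kappa(K2^{-i/2})\quad\mbox{whenever }|m-l|\le2^{n-i},\ 0\le i\le n.
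\]
Split the indices into at most $N2^i$ blocks of at most $2^{n-i}$ consecutive indices. In each block replace $\DDD\xi_{t_k}(y_k)E_k(y_k)$ by $\DDD\xi_{t_l}(y_l)E_k(y_l)$, where $l$ is the first index of the block. This changes $S$ by at most $\eps_i\sum_k\la_k$, where $\eps_i$ is independent of $n$ and tends to $0$ as $i\to\infty$. Consequently $|S|\le K\eps_i+K2^ie_n$. By \eqref{cancel}, it suffices to choose first $i$ and then $n$ large.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{th-inv}]
Lemma~\ref{le-det} with $f=G^\circ$ shows that (c) and (d) are equivalent.

\smallskip
{\em (a) implies (b).} For almost every $\omega$, the paths $x^{s,\eta}$ are $\DD$-valued pathwise solutions for all $(s,\eta)$ in a countable dense subset of $[0,\infty)\times C_\DD$. Approximate an arbitrary $(s,\eta)$ by points $(s_j,\eta_j)$ of this subset. By Remark~\ref{re-local}, the paths $x^{s_j,\eta_j}(s_j+\cdot)$ are bounded and equicontinuous on a common interval $[-r,\theta]$. Any uniform limit point gives a $\DD$-valued pathwise solution starting from $(s,\eta)$.

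\smallskip
{\em (b) implies (a).} Let $x=x^{s,\eta}$ with $\eta\in C_\DD$. Suppose that $\sup\{t:x([s,t])\subseteq\DD\}$ is smaller than the explosion time. By (b) we can continue $x$ from that time as a $\DD$-valued pathwise solution. By Lemma~\ref{le-unique}(ii), this can happen only on a null set.

\smallskip
{\em (b) implies {\bf (T)}.} Fix $x\in\DD$, $\nu\in N_\DD(x)$ and an integer $N\ge|x|$. Fix a typical $\omega$ and take large levels $n$ for which \eqref{lambda} holds. By Remark~\ref{re-local}, on each $I_k$ with $k<N2^n$ there is a pathwise solution with values in $\DD\cap B_{N+1}$ which starts from the constant history $x$. By \eqref{path}, its final value is
\[
\Psi_{t_k,t_{k+1}}(x)+O(2^{-n})=x+X_k(x)+O(\la_k).
\]
This point lies in $\DD$, so $\langle\nu,X_k(x)\rangle\le K\la_k$. The sum $\sum_k\langle\nu,X_k(x)\rangle$ does not depend on $n$. Hence $\sum_k|\langle\nu,X_k(x)\rangle|$ is bounded along a sequence of partitions of $[0,A^{-1}(N)]$ whose mesh tends to $0$. The continuous local martingale $\langle\nu,M(\cdot,x)\rangle$ thus has locally finite variation, and so it vanishes. By Remark~\ref{re-tangent}, {\bf (T)} holds.

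\smallskip
{\em (b) implies (c).} The idea is to undo the noise by a flow which preserves $\DD$. Fix a typical $\omega$; by {\bf (T)}, all fields $V^n(t,\cdot)$ are tangent. Let $s$ be a Lebesgue point of $R$ which is regular for $(t,\eta)\mapsto c(t,\eta(0))$. Let $\eta\in C_\DD$ and let $x$ be a $\DD$-valued pathwise solution starting from $(s,\eta)$. Take an integer $N\ge\max\{\|\eta\|+1,A(s+1)\}$. For small $\theta>0$ choose $n$ by Lemma~\ref{le-wz}, with $L=0$ and $\eps=\theta^2$.

For $t\in[s,s+\theta]$, solve $\dot y=V^n(u,y)$ backwards in time from $y(t)=x(t)$, and call the solution $y^t$. It takes values in $\DD$. As long as it stays in $B_N$ and $u\ge s$, the lemma gives $|\xi_t(x(t))-\xi_u(y^t(u))|\le K\theta$. By \eqref{modulus}, $y^t$ therefore exists on $[s,t]$, and $y^t(u)=\eta(0)+o(1)$ as $\theta\to0$, uniformly in $s\le u\le t\le s+\theta$. Thus $t\mapsto y^t(s)$ is a curve in $\DD$ starting at $\eta(0)$. Subtracting the estimate of the lemma from \eqref{path}, we obtain
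\begin{align*}
\xi_s(y^t(s))-\xi_s(\eta(0))
&=\int_s^t\DDD\xi_u(x(u))G(u,x_u)\,\dd u\\
&\qquad-\int_s^t\DDD\xi_u(y^t(u))c(u,y^t(u))\,\dd u+O(\theta^2)\\
&=(t-s)\DDD\xi_s(\eta(0))G^\circ(s,\eta)+o(\theta).
\end{align*}
Applying $\Psi_s$ yields $y^t(s)=\eta(0)+(t-s)G^\circ(s,\eta)+o(\theta)$, uniformly in $t$. So $G^\circ(s,\eta)\in T'_\DD(\eta(0))$, and (c) follows from Lemma~\ref{le-det}.

\smallskip
{\em (c) implies (b).} Fix a typical $\omega$, then any $s\ge0$ and $\eta\in C_\DD$, and take $N$ as in the previous step. Choose $L$ such that $|G^\circ(t,\zeta)|\le L(1+R(t))$ for $t\le s+1$ and $\|\zeta\|\le N$. Given $\eps>0$, choose $n$ by Lemma~\ref{le-wz}. By \eqref{sum} and Lemma~\ref{le-det}, $\DD$ is viable for
\[
\dot y(t)=V^n(t,y(t))+G^\circ(t,y_t).
\]
Continue a $\DD$-valued solution $y^\eps$ from $(s,\eta)$ until time $s+1$ or until it reaches $\partial B_N$. Up to that time, Lemma~\ref{le-wz} gives
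\[
\Big|\xi_t(y^\eps(t))-\xi_s(\eta(0))-\int_s^t\DDD\xi_u(y^\eps(u))G(u,y^\eps_u)\,\dd u\Big|\le\eps .
\]
The integrand is bounded independently of $\eps$. By \eqref{modulus}, all $y^\eps$ with small $\eps$ therefore exist on a common interval $[s,s+\theta]$. By the Arzel\`a--Ascoli theorem they converge uniformly along some sequence $\eps\to0$. The limit is a $\DD$-valued pathwise solution.

\smallskip
Finally, (c) implies (e), because $\langle\nu,v\rangle\le0$ for $\nu\in N_\DD(x)$ and $v\in T_\DD(x)$. For locally connected $\DD$ the converse follows by applying Corollary~\ref{co-lc} below to $f=G^\circ(t,\cdot,\omega)$ for fixed $(t,\omega)$. The proof of that corollary does not use the results of this section.
\end{Proof}

\begin{Example}\label{ex-counter}
{\rm Local connectedness cannot be omitted in (e). Let $d=r=1$, $M=0$,
\[
G(\eta)=\eta(0)-\eta(-1),\qquad\DD=(-\infty,0]\cup\{1/n:n\in\NN\}.
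\]
If $\eta\in C_\DD$ and $\eta(0)=1/n$, then $\eta$ is constant and $G(\eta)=0$. If $x\le0$, then $N_\DD(x)=\{0\}$. So (e) holds. Since ${\rm dist}(u,\DD)\le u^2$, even the Nagumo condition ${\rm dist}(\eta(0)+\theta G(\eta),\DD)=o(\theta)$ holds for all $\eta\in C_\DD$. However, $x(t)=t$ is a solution with $x_0\in C_\DD$, and it leaves $\DD$. Condition (c) detects this, because $T_\DD(0)=(-\infty,0]$.}
\end{Example}

\begin{Example}
{\rm Let $F:C\to\RR^d$ be Lipschitz on bounded sets and let $S_1,\dots,S_m$ be skew-symmetric matrices. By (e), the unit sphere is forward invariant for
\[
\dd x(t)=\big(F(x_t)-\langle F(x_t),x(t)\rangle x(t)\big)\dd t+\sum_{k=1}^mS_kx(t)\circ\dd W^k(t).
\]
The sphere has empty interior, so it is not covered by \cite[Theorem 3.4]{CS}.}
\end{Example}

\section{Equations with delay in the noise}\label{s5}

We now consider
\begin{equation}\label{noise}
\dd x(t)=G(t,x_t)\,\dd t+\Sigma(t,x_t)\,\dd W(t),\qquad x_s=\eta,
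\end{equation}
where $W$ is an $m$-dimensional Brownian motion. In this section $G$ and $\Sigma$ are deterministic, continuous, and bounded on bounded subsets of $[0,\infty)\times C$. Such an equation need not generate a semi-flow. Put $\alpha=\Sigma\Sigma^\top$ and
\[
{\cal L}\varphi(t,\eta)=\langle\nabla\varphi(\eta(0)),G(t,\eta)\rangle+\tfrac12\tr\big(\DDD^2\varphi(\eta(0))\alpha(t,\eta)\big).
\]
We call $\DD$ {\em weakly viable} if, for all $s\ge0$, $\eta\in C_\DD$ and $N>\max\{s,\|\eta\|\}$, there is a $\DD$-valued weak solution up to the time $\tau_N=N\wedge\inf\{t\ge s:|x(t)|\ge N\}$. If the coefficients are Lipschitz in $\eta$ on bounded sets, this is the same as forward invariance, by uniqueness in law.

For a curve $\gamma$ on $[0,1]$ write $\Delta\gamma=\gamma(1)-\gamma(0)$ and $\osc\gamma=\max_u|\gamma(u)-\gamma(0)|$. Let $N^2_\DD(x)$ be the set of pairs $(p,Q)$, with $p\in\RR^d$ and $Q$ symmetric, for which there is $K$ such that
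\begin{equation}\label{second}
\langle p,\Delta\gamma\rangle+\tfrac12\langle Q\Delta\gamma,\Delta\gamma\rangle\le K(\osc\gamma)^3
\end{equation}
for all curves $\gamma$ in $\DD$ starting at $x$. This amounts to measuring the remainder in the Mazurkiewicz distance of $\DD$. The set $N^2_\DD(x)$ contains all pairs for which, with some $K$,
\begin{equation}\label{euclid}
\langle p,y-x\rangle+\tfrac12\langle Q(y-x),y-x\rangle\le K|y-x|^3\quad\mbox{for all }y\in\DD .
\end{equation}

\begin{Theorem}\label{th-noise}
A closed set $\DD$ is weakly viable for \eqref{noise} if and only if
\begin{equation}\label{pmp}
\langle p,G(t,\eta)\rangle+\tfrac12\tr\big(Q\alpha(t,\eta)\big)\le0
\end{equation}
for all $t\ge0$, $\eta\in C_\DD$ and $(p,Q)\in N^2_\DD(\eta(0))$. If $\DD$ is locally connected, it suffices to check \eqref{pmp} for the pairs satisfying \eqref{euclid} with $x=\eta(0)$.
\end{Theorem}

The proof adapts the classical passage from a positive maximum principle to a martingale problem \cite[Chapter 4]{EK}, with jumps replaced by curves in $\DD$.

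\smallskip
\begin{Proof}
Let $\DD$ be weakly viable and let $x$ be a corresponding solution from $(s,\eta)$. Given $(p,Q)\in N^2_\DD(\eta(0))$, put $q(z)=\langle p,z-\eta(0)\rangle+\frac12\langle Q(z-\eta(0)),z-\eta(0)\rangle$. It\^o's formula and \eqref{second}, applied to the path of $x$, give
\[
\EE\int_s^{t\wedge\tau_N}{\cal L}q(u,x_u)\,\dd u\le K\,\EE\max_{s\le u\le t\wedge\tau_N}|x(u)-\eta(0)|^3=O\big((t-s)^{3/2}\big).
\]
Dividing by $t-s$ and letting $t\downarrow s$, we obtain \eqref{pmp}.

For the converse fix $s,\eta,N$. Multiply $\Sigma$ by a continuous cutoff $\chi$ on $C$, equal to $1$ on the ball of radius $N$ and to $0$ outside the ball of radius $N+1$, and multiply $G$ by $\chi^2$. This preserves \eqref{pmp} and makes the coefficients bounded for $t\le N$. Let $\eps\in(0,1)$.

\smallskip
{\em Step 1: choice of curves.} Fix $t$ and $\zeta\in C_\DD$, and let $\Gamma$ be the set of curves in $\DD$ starting at $\zeta(0)$ with $\osc\gamma\le\eps$. We claim that $(G(t,\zeta),\alpha(t,\zeta),0)$ lies in the closed convex cone generated by the vectors
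\[
\big(\Delta\gamma,\ \Delta\gamma\,\Delta\gamma^\top,\ (\osc\gamma)^3\big),\qquad\gamma\in\Gamma.
\]
Otherwise a separating functional gives $(p,Q)$ and $K$ such that \eqref{second} holds on $\Gamma$ while \eqref{pmp} fails. After enlarging $K$, \eqref{second} also holds when $\osc\gamma>\eps$, which is a contradiction. Hence there are $w_j\ge0$ and $\gamma_j\in\Gamma$, $j\le J$, with
\begin{equation}\label{weights}
\Big|\sum_jw_j\Delta\gamma_j-G(t,\zeta)\Big|+\Big|\sum_jw_j\Delta\gamma_j\Delta\gamma_j^\top-\alpha(t,\zeta)\Big|+\sum_jw_j(\osc\gamma_j)^3<\eps .
\end{equation}
By Carath\'eodory's theorem $J$ can be chosen to depend only on $d$. These conditions define a Borel set of tuples $(\zeta,(w_j,\gamma_j)_{j\le J})$ in a Polish space. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}, we can choose $w_j$ and $\gamma_j$ as universally measurable functions of $\zeta$.

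\smallskip
{\em Step 2: an approximate solution.} Take independent uniform variables $U_q$, $q\in\mathbb Q$, and let ${\cal G}_t$ be the completion of $\sigma(U_q:q<t)$. We construct a $\DD$-valued random path $y$ with $y_s=\eta$ along deterministic times, called nodes, the first of which is $s$.

Suppose that $y$ is defined and ${\cal G}_t$-measurable up to a node $t<N$. Apply Step 1 with $\zeta=y_t$, and choose a deterministic $\theta\in(0,\eps]$ with $t+\theta\le N$ and $\PP(\theta\sum w_j>1)\le\eps$. The next node is $t+\theta$. On the event $\{\theta\sum w_j\le1\}$, let $y$ run through $\gamma_j$ during $I=[t,t+\theta]$ with conditional probability $\theta w_j$; for this choice use one $U_q$ with $t<q<t+\theta$. In all other cases keep $y$ constant on $I$. By \eqref{weights}, the increment $\Delta_I$ and the oscillation $o_I=\max_I|y-y(t)|\le\eps$ satisfy
\begin{equation}\label{moments}
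|\EE(\Delta_I|{\cal G}_t)|+\EE(|\Delta_I|^2|{\cal G}_t)\le K\theta,\qquad\EE|\Delta_I|^3\le\eps\theta,\qquad\EE o_I^3\le\eps\theta .
\end{equation}
For $\varphi\in C_c^3(\RR^d)$, Taylor's formula gives
\begin{equation}\label{generator}
\EE\big|\EE\big(\varphi(y(t+\theta))-\varphi(y(t))\,\big|\,{\cal G}_t\big)-\theta{\cal L}\varphi(t,y_t)\big|\le K_\varphi\eps\theta .
\end{equation}

Continue by transfinite recursion. Inductively, the increment of $y$ between two nodes is the $L^2$-sum of the intermediate $\Delta_I$. By \eqref{moments}, their conditional means are absolutely summable, and their centred parts form an $L^2$-bounded martingale indexed by the nodes. At a limit stage, therefore, $y$ converges almost surely and in $L^2$ along the preceding nodes. Also $\sum o_I^3<\infty$ almost surely. So $y$ extends continuously to the supremum of these nodes, which becomes the next node. Time $N$ is reached at a countable ordinal.

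\smallskip
{\em Step 3: the limit.} We use Burkholder's inequality \cite[Theorem 21.1]{Burk} for martingale differences $d_i$,
\[
\EE\max_l\Big|\sum_{i\le l}d_i\Big|^3\le K\,\EE\Big(\sum_i\EE(|d_i|^2|{\cal F}_{i-1})\Big)^{3/2}+K\sum_i\EE|d_i|^3 .
\]
Apply it to finite families of steps and pass to the limit. For nodes $u<v$ this gives
\[
\EE\sup_{t\in[u,v],\ t\ {\rm a\ node}}|y(t)-y(u)|^3\le K\big((v-u)^{3/2}+\eps(v-u)\big).
\]
For $\eps\le\vartheta\le1$, partition $[s,N]$ by nodes whose gaps lie in $[\vartheta,2\vartheta]$, except for a possibly shorter last gap. Since $o_I\le\eps$, we find
\[
\EE\sup_{u,v\in[s,N],\ |u-v|\le\vartheta}|y(v)-y(u)|^3\le K(\vartheta^{1/2}+\eps).
\]
So the laws of $y$ converge weakly along some sequence $\eps\to0$. The limit is carried by $\DD$-valued paths.

Let $s\le u<v\le N$ and let $F$ be a bounded continuous functional of the path up to time $u$. Let $u',v'$ be the first nodes at or after $u,v$, and let $\underline t$ be the last node at or before $t$. Summing \eqref{generator}, we get
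\[
\Big|\EE\Big[F(y)\Big(\varphi(y(v'))-\varphi(y(u'))-\int_{u'}^{v'}{\cal L}\varphi(\underline t,y_{\underline t})\,\dd t\Big)\Big]\Big|\le K\eps .
\]
All steps have length at most $\eps$, and ${\cal L}\varphi$ is bounded and continuous. Hence the limit law solves the martingale problem for ${\cal L}$. It is therefore the law of a $\DD$-valued weak solution of the truncated equation, which agrees with \eqref{noise} up to $\tau_N$.

\smallskip
{\em Step 4: locally connected sets.} A closed locally connected set is locally path connected \cite[\S50]{Kur}, uniformly on compact subsets. So there is a continuous nondecreasing $\kappa_0$ with $\kappa_0(0)=0$ such that every $x\in\DD\cap B_{N+1}$ is joined to every sufficiently close $y\in\DD$ by a curve in $\DD$ with $\osc\gamma\le\kappa_0(|y-x|)$.

In Step 1, add the requirement $\osc\gamma\le\kappa_0(|\Delta\gamma|)$ to the definition of $\Gamma$, and replace $(\osc\gamma)^3$ by $|\Delta\gamma|^3$. If $\zeta(0)\in B_{N+1}$, the endpoints of these curves fill a neighbourhood of $\zeta(0)$ in $\DD$. The separation argument then uses only pairs satisfying \eqref{euclid}. For other $\zeta$ the coefficients vanish and we take $w_j=0$. Of the later estimates we lose only the bound on $\EE o_I^3$. It was needed only to show that almost surely, for each $\eps'>0$, at most finitely many $o_I$ exceed $\eps'$. This now follows from $\sum|\Delta_I|^3<\infty$ and $o_I\le\kappa_0(|\Delta_I|)$.
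\end{Proof}

\begin{Corollary}\label{co-lc}
Let $\DD$ be closed and locally connected, and let $f:C\to\RR^d$ be continuous and bounded on bounded sets. If $\langle\nu,f(\eta)\rangle\le0$ for all $\eta\in C_\DD$ and $\nu\in N_\DD(\eta(0))$, then $f(\eta)\in T_\DD(\eta(0))$ for all $\eta\in C_\DD$.
\end{Corollary}

\begin{Proof}
Inequality \eqref{euclid} implies $p\in N_\DD(x)$. So Theorem~\ref{th-noise} with $\Sigma=0$ gives a $\DD$-valued local solution of $\dot y=f(y_t)$, $y_0=\eta$. Its initial velocity is $f(\eta)$.
\end{Proof}

\section{Comparison theorem for general cones}\label{s6}

We return to \eqref{sfde}. Let $\KK\subseteq\RR^d$ be a closed convex cone with dual cone $\KK^*$. Write $x\le y$ if $y-x\in\KK$, and order $C$ pointwise. Let $x^{s,\eta}$ and $y^{s,\eta}$ be the solutions for two drifts $G_1$ and $G_2$ and the same field $M$.

\begin{Theorem}[Comparison Principle]\label{th-cp}
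Assume {\bf (M)}, and let $G_1,G_2$ satisfy {\bf (G)}. Let $\DD$ be a closed convex set with nonempty interior which is forward invariant for both equations. Then the following are equivalent.
\begin{itemize}
\item[(a)] For all $s\ge0$ and $\eta\le\zeta$ in $C_\DD$, almost surely $x^{s,\eta}(t)\le y^{s,\zeta}(t)$ as long as both exist.
\item[(b)] Almost surely, for almost every $t$, the relations
\[
\langle\la,M(t,\zeta(0))-M(t,\eta(0))\rangle=0,\qquad\langle\la,G_2^\circ(t,\zeta)-G_1^\circ(t,\eta)\rangle\ge0
\]
hold for all $\eta\le\zeta$ in $C_\DD$ and all $\la\in\KK^*$ with $\langle\la,\zeta(0)-\eta(0)\rangle=0$.
\end{itemize}
\end{Theorem}

\begin{Proof}
The pair of solutions solves an sfde in $\RR^{2d}$ driven by $(M(t,x),M(t,y))$. This field satisfies {\bf (M)} and has the correction $(c(t,x),c(t,y))$. Statement (a) says that $(\DD\times\DD)\cap{\mathbb F}$ is forward invariant, where ${\mathbb F}=\{(x,y):x\le y\}$. This set is convex, so Theorem~\ref{th-inv}(e) applies.

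As ${\mathbb F}$ meets the interior of $\DD\times\DD$, the normal cone of the intersection is the sum of the two normal cones \cite[Corollary 23.8.1]{Rock}. The conditions for normals to $\DD\times\DD$ hold because $\DD$ is invariant. The normals to ${\mathbb F}$ at $(x,y)$ are the vectors $(\la,-\la)$ with $\la\in\KK^*$ and $\langle\la,y-x\rangle=0$. By Remark~\ref{re-tangent}, the conditions for these normals are exactly (b).
\end{Proof}

\begin{Remark}
{\rm Let $\KK=\RR^d_+$ and $\DD=\RR^d$. Comparing $x$ and $y$ with $x\vee y$, one sees that the first relation in (b) means that $M^i(t,x)$ depends on $x$ only through $x^i$. The same is then true of $c^i$, and the second relation becomes
\[
\{\eta\le\zeta,\ \eta^i(0)=\zeta^i(0)\}\ \Rightarrow\ G_1^i(t,\eta)\le G_2^i(t,\zeta).
\]
So in this case the diagonal structure assumed in \cite[Theorem 4.2]{CS} is necessary. For this order and for Brownian and Poisson noise, necessary and sufficient conditions are due to Huang and Wang \cite{HW}.}
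\end{Remark}

\begin{Example}
{\rm On the space of symmetric matrices let $\KK$ be the cone of nonnegative definite matrices, and consider
\[
\dd X(t)=F(X(t-r))\,\dd t+\big(SX(t)+X(t)S^\top\big)\circ\dd W(t),
\]
where $F$ is globally Lipschitz and order-preserving and $S$ is any square matrix. If $\la,Z\in\KK$ and $\tr(\la Z)=0$, then $\la Z=Z\la=0$, and hence $\tr(\la(SZ+ZS^\top))=0$. Thus (b) holds with $G_1=G_2$. The equation preserves the order although its noise need not be diagonal, and by Corollary~\ref{co-ge} almost surely no pathwise solution explodes.}
\end{Example}

\end{document}
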